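# A short proof of the decomposition theorem for graphs with no induced subdivision of $K_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévêque, Maffray and Trotignon proved that a graph with no induced subdivision of $K_4$ is series-parallel, is the line graph of a graph of maximum degree at most three, or has a clique cutset, a proper 2-cutset, a star cutset or a double star cutset. We give a self-contained proof of a slightly sharper statement, using three short lemmas on how a connected set attaches to a hole.

## 1. Introduction

Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N_H(X)=N(X)\cap H$.

An *ISK4* is an induced subgraph that is a subdivision of $K_4$; its *corners* are its four vertices of degree three. A *hole* is an induced cycle of length at least four, and a *claw* is an induced $K_{1,3}$. A *theta* is a graph consisting of three internally disjoint paths with the same two ends, each of length at least two.

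A set $S$ is a *cutset* of $G$ if $G-S$ is disconnected. A cutset $S$ is:

- a *clique cutset* if it is a clique;
- a *star cutset* if some vertex of $S$ is adjacent to all the others;
- a *double star cutset* if it contains adjacent vertices $u,v$ with $S\subseteq N(u)\cup N(v)$;
- a *proper 2-cutset* if it consists of two non-adjacent vertices $v,w$, and $G-S$ can be partitioned into non-empty sets $X,Y$, with no edges between them, such that neither $X\cup S$ nor $Y\cup S$ induces a path with ends $v,w$.

The following is the main theorem of [6].

**Theorem 1 (Lévêque, Maffray and Trotignon).** *Every ISK4-free graph is series-parallel, or is the line graph of a graph of maximum degree at most three, or has a clique cutset, a proper 2-cutset, a star cutset or a double star cutset.*

### Previous work

The only proof of Theorem 1 that I know is the original one. It occupies Sections 2–9 of [6] and uses 22 lemmas, together with the Dirac–Duffin characterisation of series-parallel graphs. It treats in turn $K_{3,3}$, line graphs of cyclically 3-connected graphs, rich squares, prisms and wheels.

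Milanič, Penev and Trotignon [8] adapted that proof to wheel-free trigraphs. Finer structural results are known for subclasses:

- triangle-free graphs, by Trotignon and Vušković [9] (see also [1]);
- {diamond, bowtie}-free graphs, by Liu, Sun and Wang [7];
- diamond-free graphs, by Cui and Lan [2].

Le [5] gave a polynomial-time recognition algorithm for ISK4-free graphs that does not use Theorem 1.

### What is new

The contribution is a short proof, using no outside result, of the following statement.

**Theorem 2.** *Let $G$ be an ISK4-free graph with no double star cutset and no proper 2-cutset. Then $G$ is a theta or the line graph of a triangle-free graph of maximum degree at most three.*

A theta is obtained by subdividing three parallel edges, so it is series-parallel. Hence Theorem 2 implies Theorem 1.

The proof in [6] uses double star cutsets only at the end. We exclude them from the start, and this forces every edge to lie in at most one triangle. If there is no claw, the graph is then a line graph by a direct construction. If there is a claw, we obtain a hole $H$ and a vertex with exactly one neighbour in $H$. The main point is that the component of $G-H$ containing such a vertex has only two neighbours in $H$. This gives a proper 2-cutset unless $G$ is a theta.

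No analysis of prisms, rich squares, complete bipartite graphs or maximal line graphs is needed. Accordingly, we do not reprove the separate results of [6] on those configurations, or its structure theorem for wheel-free graphs.

Some ingredients are borrowed. Lemma 3 combines the idea of a vertex linked to a hole [1] with the standard description of a minimal connected graph containing three given vertices. Taking a shortest configuration, and then a path that avoids a double star, comes from the treatment of wheels in [6, Section 8]. Le [5] also starts from a claw, and uses the observation behind (B) below. The construction of the root of the line graph is due to Krausz [4]; see also [3].

## 2. Three edges to a hole

**Lemma 3.** *Let $H$ be a hole and $X$ a connected set disjoint from $H$. Suppose there are exactly three edges between $X$ and $H$, and their ends in $H$ are distinct. Then $H\cup X$ contains an ISK4.*

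*Proof.* Let the edges be $x_1h_1,x_2h_2,x_3h_3$, where the vertices $x_i\in X$ need not be distinct. Let $P$ be an induced path in $X$ from $x_1$ to $x_2$. If $x_3\in P$, then $H\cup P$ is an ISK4.

Otherwise, let $Q$ be a shortest path in $X-P$ from $x_3$ to a vertex $y$ with a neighbour in $P$. Let $p,p'$ be the first and last neighbours of $y$ on $P$, and consider $H\cup P\cup Q$.

- If $p=p'$, it is an ISK4 with corners $p,h_1,h_2,h_3$.
- If $p,p'$ are distinct and non-adjacent, delete the vertices of $P$ strictly between them. This leaves an ISK4 with corners $y,h_1,h_2,h_3$.
- If $p,p'$ are adjacent, note that one of the three arcs into which $h_1,h_2,h_3$ divide $H$ has non-empty interior. Delete that interior. This leaves an ISK4 whose corners are $y,p,p'$ and the vertex $h_i$ not on that arc. ∎

## 3. Ears

From now on, **$G$ is ISK4-free and has no double star cutset.** This has two immediate consequences.

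**(A)** *If $uv$ is an edge and $x,y\notin\{u,v\}$, then there is an induced path from $x$ to $y$ with no interior vertex in $N(u)\cup N(v)$. In particular, the path avoids $u$ and $v$.*

Indeed, otherwise $(N(u)\cup N(v))\setminus\{x,y\}$ is a double star cutset.

**(B)** *Every edge lies in at most one triangle.*

Indeed, if $uvx$ and $uvy$ are distinct triangles, then $u$, $v$ and the path given by (A) form an ISK4.

An *ear* of a hole $H$ is an induced path $R=r\dots q$ in $G-H$, with $r\ne q$, such that $r$ has exactly one neighbour $v$ in $H$, the vertex $q$ has at least one neighbour in $H$, and no interior vertex of $R$ has a neighbour in $H$. The ear is *bad* if $q$ has at least two neighbours in $H$, or has a neighbour in $H$ that is adjacent to $v$.

**Lemma 4.** *No hole has a bad ear.*

*Proof.* Suppose otherwise, and let $H$ be a shortest hole with a bad ear.

**Step 1.** *If $R=r\dots q$ is any ear of $H$, and $N_H(r)=\{v\}$, then $q$ has at most one neighbour in $H-v$.*

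Suppose $q$ has at least two neighbours in $H-v$. Lemma 3 excludes $|N_H(q)|=2$ (take $X=R$) and $|N_H(q)|=3$ (take $X=\{q\}$). So $|N_H(q)|\ge4$.

Write $H=h_0h_1\dots h_nh_0$ with $h_0=v$. By (B), $q$ is not adjacent to three consecutive vertices of $H$. We may therefore choose the direction so that $q$ is not adjacent to both $h_0$ and $h_n$. Then $q$ has at least three neighbours among $h_1,\dots,h_{n-1}$, and they do not form a subpath of $H$. Hence there is a hole
$$H'=q\,h_i\dots h_j\,q\qquad\text{with }1\le i<j\le n-1.$$
It is shorter than $H$, since it omits $h_0$ and $h_n$.

The set $W=(R-q)\cup\{h_0,\dots,h_{i-1}\}$ induces a path disjoint from $H'$. This path starts at the neighbour of $q$ on $R$ and ends at $h_{i-1}$. Its only vertex with a neighbour in $H'-q$ is $h_{i-1}$. Let $r'$ be the last vertex of $W-h_{i-1}$ adjacent to $q$. Then the subpath of $W$ from $r'$ to $h_{i-1}$ is an ear of $H'$, with $N_{H'}(r')=\{q\}$. It is bad, because $h_{i-1}$ is adjacent to $h_i$ and $h_i$ is adjacent to $q$. This contradicts the choice of $H$ and proves Step 1.

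**Step 2.** *A bad ear of $H$ yields an ISK4.*

Let $R=r\dots q$ be a bad ear of $H$, with $N_H(r)=\{v\}$. Let $s$ be the neighbour of $q$ on $R$; possibly $s=r$. By Step 1 and the definition of a bad ear, $q$ has exactly one neighbour $u$ in $H-v$, and at least one of $u,q$ is adjacent to $v$. Put
$$t=\begin{cases}u&\text{if $uv$ is an edge,}\\ q&\text{otherwise.}\end{cases}$$
In both cases $vt$ is an edge, and $r,q\in N(v)\cup N(t)$.

By (A), there is an induced path from $s$ to a vertex of $H-\{u,v\}$ with no interior vertex in $N(v)\cup N(t)$. Let $z$ be its first vertex with a neighbour in $H-v$, and let $Z$ be its subpath from $s$ to $z$. Then $Z$ is disjoint from $H$, and
$$(Z-s)\cap\bigl(N(v)\cup N(t)\bigr)=\emptyset. \tag{1}$$
Also $z\notin R-q$, since no vertex of $R-q$ has a neighbour in $H-v$. In particular $z\neq s$.

The set $(R-q)\cup Z$ is connected, and $r,z$ are its only vertices with neighbours in $H$. So it contains an ear from $r$ to $z$. By Step 1 and (1), $z$ has exactly one neighbour $h$ in $H$, and $h\notin\{v,t\}$. Thus the edges between $R\cup Z$ and $H$ are $rv$, $qu$, $zh$ and possibly $qv$. There are three cases.

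- *$qv$ is not an edge.* Then $t=u$. The edges between $X=R\cup Z$ and $H$ are $rv,\ qu,\ zh$.

- *$qv$ and $uv$ are both edges.* Then $t=u$. Also $s\ne r$, since otherwise $qv$ lies in the two triangles $qvu$ and $qvr$. So $X=(R-r)\cup Z$ is connected, and $r\notin X$ by (1). The edges between $X$ and $H$ are $qv,\ qu,\ zh$.

- *$qv$ is an edge and $uv$ is not.* Then $t=q$. The vertex $q$ and a path of $H$ from $u$ to $v$ containing $h$ form a hole $H'$. By (1), $X=(R-q)\cup Z$ is disjoint from $H'$, and the edges between $X$ and $H'$ are $rv,\ sq,\ zh$.

In each case $X$ is connected and the three edges have distinct ends on the hole. Lemma 3 gives an ISK4, a contradiction. ∎

**Lemma 5.** *Let $H$ be a hole, and let $C$ be a component of $G-H$ containing a vertex with exactly one neighbour in $H$. Then $N(C)$ consists of two non-adjacent vertices.*

*Proof.* Every vertex of $C$ has at most one neighbour in $H$. Otherwise, take a shortest path in $C$ from the set of vertices with exactly one neighbour in $H$ to the set of those with at least two. This path is a bad ear, contrary to Lemma 4.

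Suppose $|N(C)|\ge3$. Choose a minimal connected set $X\subseteq C$ with $|N_H(X)|\ge3$; then $|X|\ge 3$. Call $x\in X$ *removable* if $X-x$ is connected. The leaves of a spanning tree of $X$ are removable.

If $x$ is removable, then $|N_H(X-x)|\le2$ by minimality. Hence $|N_H(X)|=3$, and some vertex of $H$ has $x$ as its only neighbour in $X$. On the other hand, by Lemma 3 some $h\in N_H(X)$ has at least two neighbours in $X$. So at most two vertices are removable. A spanning tree of $X$ is therefore a path $x_1\dots x_2$. This path is induced, since a chord would make an interior vertex removable. We can thus write $N_H(X)=\{h_1,h_2,h\}$, where $x_i$ is the only neighbour of $h_i$ in $X$.

The subpath of $X$ from $x_1$ to the first neighbour of $h$ is an ear of $H$. By Lemma 4, $h_1$ and $h$ are non-adjacent.

Let $H'$ be the hole formed by $X$ and the path of $H-h$ from $h_1$ to $h_2$. Let $P$ be the path of $H-h_2$ from $h_1$ to $h$. Then $P-h_1$ has at least two vertices. Its first vertex has $h_1$ as its only neighbour in $H'$, its interior vertices have no neighbour in $H'$, and its last vertex $h$ has at least two. So it is a bad ear of $H'$, contrary to Lemma 4.

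Hence $|N(C)|\le2$. Finally, $N(C)$ is not contained in $\{u,v\}$ for any edge $uv$ of $H$, since $\{u,v\}$ would then be a double star cutset. ∎

## 4. Proof of Theorem 2

Assume now that $G$ also has no proper 2-cutset. In the situation of Lemma 5, the graph $G-C$ contains $H$, so it is not a path. Since $N(C)$ is not a proper 2-cutset, we obtain:

**(C)** *For $H$ and $C$ as in Lemma 5, $C\cup N(C)$ induces a path whose ends are the two vertices of $N(C)$. In particular, every vertex of $C$ has degree two in $G$.*

### Case 1: $G$ has a claw

Let the claw have centre $v$ and leaves $a,b,c$. Apply (A) to the edge $vc$ and the vertices $a,b$. The resulting path forms with $v$ a hole $H$ such that $N_H(c)=\{v\}$. By (C), $c$ has degree two. By symmetry, so do $a$ and $b$.

Let $C$ be the component of $G-H$ containing $c$, and write $N(C)=\{v,w\}$. By Lemma 5 and (C), $T=H\cup C$ is an induced theta. It consists of three paths $P_a,P_b,P_c$ from $v$ to $w$, through $a,b,c$ respectively.

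Every interior vertex of $P_a$ has degree two in $G$. We know this if $a$ is the only one. Otherwise $a$ has exactly one neighbour in the hole $P_b\cup P_c$, and we apply (C) to that hole. The same argument applies to $P_b$.

Hence there are no edges between $X=H-\{v,w\}$ and $Y=G-H$. The set $X\cup\{v,w\}$ is a hole, and $\{v,w\}$ is not a proper 2-cutset, so $Y\cup\{v,w\}$ induces a path with ends $v,w$. This path contains $P_c$, so it equals $P_c$. Thus $G=T$ is a theta.

### Case 2: $G$ has no claw

By (B), every clique has at most three vertices, and every edge lies in exactly one maximal clique. Each vertex $x$ lies in at most two maximal cliques. Otherwise, $x$ together with one further vertex from each of three such cliques would form a claw.

Build a graph $F$ by taking one vertex for each maximal clique of $G$ and one edge $e_x$ for each vertex $x$ of $G$. If $x$ lies in two maximal cliques, then $e_x$ joins them. If $x$ lies in only one, then $e_x$ joins that clique to a new vertex of degree one.

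Two maximal cliques share at most one vertex, so $F$ is simple. Cliques have at most three vertices, so $F$ has maximum degree at most three. Distinct edges $e_x,e_y$ share an end exactly when $x,y$ are adjacent, so $G$ is the line graph of $F$. Finally, any three pairwise adjacent vertices of $G$ lie in one maximal clique, so the corresponding edges of $F$ have a common end. Hence $F$ is triangle-free.

This proves Theorem 2, and with it Theorem 1. ∎
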